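# Univalent wandering domains in the Eremenko–Lyubich class without quasiconformal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fagella, Jarque and Lazebnik used quasiconformal folding to construct an entire function with bounded singular set that is univalent on every domain in an orbit of wandering domains. We give a short proof of their theorem using only classical function theory and the Schauder–Tychonoff fixed point theorem. Our function is a small perturbation of an explicit infinite product, and it has exponential type.

## 1. Introduction

The singular set $S(f)$ of an entire function $f$ is the closure of the set of its critical and finite asymptotic values. The Eremenko–Lyubich class $\mathcal B$ consists of the transcendental entire functions for which $S(f)$ is bounded. A Fatou component $U$ is *wandering* if the sets $f^n(U)$, $n\ge0$, lie in pairwise distinct Fatou components.

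**Theorem.** *There are a function $f\in\mathcal B$ and a wandering Fatou component $U$ of $f$ such that $f$ is univalent on $f^n(U)$ for all $n\ge 0$. Moreover, each $f^n(U)$ is a bounded Fatou component, and $|f(z)|\le Ce^{2|z|}$ for some constant $C$.*

### Previous results

The first sentence of the Theorem is the main theorem of Fagella, Jarque and Lazebnik [FJL], whose domains are also bounded. Earlier, Eremenko and Lyubich [EL1] had constructed univalent wandering domains without control of $S(f)$. Wandering domains do not exist when $S(f)$ is finite [EL2, GK].

The first wandering domain in class $\mathcal B$ is due to Bishop [B], who introduced quasiconformal folding. The proof in [FJL] modifies his construction. It uses the folding theorem, the measurable Riemann mapping theorem, a theorem of Dyn'kin, an infinite sequence of quasiconformal corrections, and a hyperbolic metric argument for univalence. Lazebnik [L] refined it so that all singular values escape, again using folding. These examples have infinite order.

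Martí-Pete and Shishikura [MS] replaced folding by a more direct quasiconformal surgery and obtained wandering domains for functions of finite order in $\mathcal B$. Their wandering orbits contain infinitely many critical points.

### What is new

The proof below uses no quasiconformal maps, no approximation theorem, and none of the results just quoted. To my knowledge it is the first construction of any wandering domain in class $\mathcal B$ without quasiconformal maps, and it gives the first univalent example in $\mathcal B$ of finite order. The proof occupies Sections 2–5. Section 6, which is not needed for the Theorem, recovers the observation of [FJL] that the postcritical set surrounds the wandering domains.

### The idea

We write down a function $E$ with a repelling fixed point at $0$ and a zero of order $2^k+1$ at $b_k=4^k\pi i$. A small perturbation $f=E\cdot(1+h)$ has an inverse branch $g$ that fixes $0$. We choose $h$ so that $f(b_k+w)$ and $g^{n_k}(b_{k+1}+w)$ have the same Taylor polynomial of degree $2^k$, for suitable integers $n_k$.

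Then $f^{n_k+1}$ acts as the translation $b_k+w\mapsto b_{k+1}+w$, up to an error governed by $(|w|/\rho_k)^{2^k}$, where $\rho_k\downarrow1$. Slightly inside the circle $|w|=\rho_k$ the error is negligible, which gives a univalent orbit of discs. Outside the circle it is huge, which confines the Fatou components. All competing quantities are merely exponential in $k$, so crude estimates suffice.

Several ideas are borrowed. The itinerary of the domain follows [B]. The local model "linear term plus a high power" and the trapping by shrinking circles come from [FJL]. High-order critical points along the imaginary axis appear in [MS]. Fixed point theorems are used to select parameters in [MS, BL, L]. Cauchy integrals have been used to construct functions in $\mathcal B$ for other purposes; see [R].

### Tools and notation

Besides elementary complex analysis, including the theorems of Montel and Vitali, we use two standard results.

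* **Koebe's theorems** [P, §1.3]. If $s$ is univalent on the unit disc with $s(0)=0$ and $s'(0)=1$, then $|s(\zeta)|\le(1-|\zeta|)^{-2}$, $|s'(\zeta)|\ge(1-|\zeta|)/8$, and the image of $s$ contains the disc $\{|\zeta|<1/4\}$.
* **The Schauder–Tychonoff theorem** [Ru, Theorem 5.28]. A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

From dynamics we need only that the Fatou and Julia sets are completely invariant and that repelling fixed points lie in the Julia set.

Put $\varepsilon=10^{-3}$. Let $K$ be a large integer with $2^{1-K}\le\varepsilon$. The indices $j,k$ are always at least $K$. The constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ are absolute; in particular they do not depend on $K$. We impose finitely many further lower bounds on $K$, each marked by the words "as $K$ is large".

Let $D(a,r)$ be the open disc with centre $a$ and radius $r$, and set
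$$
b_k=4^k\pi i,\qquad d_k=2^k+1,\qquad \rho_k=1+\frac3k,\qquad D_k=D(b_k,3),
$$
$$
W=\{\operatorname{Re}z>-4\},\qquad \Omega=\{|\operatorname{Im}z|<5\},\qquad \Sigma=\{z\in W:|\operatorname{Im}z|<\pi\}.
$$
The closed discs $\overline{D_k}$ are pairwise disjoint, lie in $W$, and do not meet $\Omega$.

## 2. An explicit product

Define
$$
q_j(z)=\Big(\frac{1+e^{z/4^j}}2\Big)^{2^j},\qquad Q=\prod_{j\ge K}q_j,\qquad E(z)=10\,(e^z-1)\,Q(z).
$$
The product converges locally uniformly, because $2^j|q_j-1|$ is bounded on each compact set, uniformly in $j$. We have $E(0)=0$ and $E'(0)=10$.

**Lemma 1.**

(a) *$|E(z)|\le 20\,e^{2\max(\operatorname{Re}z,0)}$ for all $z$, and $\operatorname{Re}(E'/E)>1/2$ when $\operatorname{Re}z>0$.*

(b) *On $\Omega$, the function $Q$ has no zeros and $|Q'/Q|\le\varepsilon$.*

(c) *There are integers $n_k\ge1$ such that*
$$
10^{n_k}|E(b_k+w)|\asymp\big(|w|/\rho_k\big)^{d_k}\qquad(|w|\le3).\tag{1}
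$$

*Proof.* We have $|q_j(z)|\le\exp(2^{-j}\max(\operatorname{Re}z,0))$ and
$$
\frac{q_j'(z)}{q_j(z)}=\frac{2^{-j}}{1+e^{-z/4^j}},\qquad \frac{E'(z)}{E(z)}=\frac1{1-e^{-z}}+\sum_j\frac{q_j'(z)}{q_j(z)}.
$$
Since $\operatorname{Re}\frac1{1+\zeta}>\frac12$ for $|\zeta|<1$, this proves (a).

If $\operatorname{Re}e^{-z/4^j}\ge0$, then $q_j(z)\ne0$ and $|q_j'(z)/q_j(z)|\le2^{-j}$. This condition holds on $\Omega$ for all $j$, which proves (b).

The condition also holds on $\overline{D_k}$ for all $j\ne k$. Indeed, $b_k/4^j\in2\pi i\mathbb Z$ if $j<k$, and $|b_k/4^j|\le\pi/4$ if $j>k$. Hence $\prod_{j\ne k}|q_j|$ is positive on $\overline{D_k}$ and varies there by a bounded factor. For $|w|\le3$, the remaining factors of $E$ satisfy
$$
|e^{b_k+w}-1|=|e^w-1|\asymp|w|,
$$
$$
|q_k(b_k+w)|=\Big|\frac{w}{2\cdot4^k}\big(1+O(4^{-k})\big)\Big|^{2^k}\asymp\Big|\frac{w}{2\cdot4^k}\Big|^{2^k}.
$$
So $|E(b_k+w)|\asymp c_k|w|^{d_k}$ for some $c_k>0$. Taking $|w|=3$ and using (a), we get $c_k\lesssim3^{-d_k}$. As $K$ is large, $c_k\rho_k^{d_k}<1$. Choose $n_k\ge1$ with $1\le10^{n_k}c_k\rho_k^{d_k}<10$. ∎

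## 3. An inverse branch

Let $X$ be the set of holomorphic functions $h$ on $\Omega$ with $h(0)=0$ and $|h|\le\varepsilon$. It is convex, and it is compact in the topology of locally uniform convergence. For $h\in X$ put $f_h=E\cdot(1+h)$ on $\Omega$. Then $f_h(0)=0$ and $f_h'(0)=10$.

**Lemma 2.** *For each $h\in X$ there is a univalent map $g_h:W\to\Sigma\subset W$, depending continuously on $h$, with $g_h(0)=0$ and $f_h\circ g_h=\mathrm{id}$. The univalent functions*
$$
\varphi_k(w)=10^{n_k}\,g_h^{n_k}(b_{k+1}+w)\qquad(w\in W),
$$
*where $g_h^{n}$ denotes the $n$-th iterate, satisfy*
$$
|\varphi_k(w)|\lesssim256^{k},\qquad|\varphi_k'(w)|\gtrsim256^{-k}\qquad(|w|\le3).\tag{2}
$$

*Proof.* Write $f_h=10(e^z-1)u$, where $u=Q\cdot(1+h)$. On $\overline\Sigma$, Cauchy's estimate gives $|h'|\le\varepsilon$, so $|u'/u|\le3\varepsilon$ by Lemma 1(b). Since $3\varepsilon(1+e^4)<1$,
$$
f_h'=10\,e^zu\,\Big(1+(1-e^{-z})\frac{u'}u\Big)\ne0\quad\text{on }\overline\Sigma.
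$$

Every point of $\overline\Sigma$ is within distance $6$ of the ray $[0,\infty)$, on which $Q\ge1$. So Lemma 1(b) gives $|u|\ge e^{-8\varepsilon}$ and $|\arg u|\le8\varepsilon$ on $\overline\Sigma$. In particular, $f_h(z)\to\infty$ as $z\to\infty$ in $\overline\Sigma$. On $\partial\Sigma$, the number $1-e^z$ is either real and greater than $1$, or within $e^{-4}<0.02$ of $1$. Hence $|f_h|>9$ and $|\arg(-f_h)|<0.1$ on $\partial\Sigma$, so $f_h(\partial\Sigma)$ does not meet $W$.

It follows that $f_h:\Sigma\cap f_h^{-1}(W)\to W$ is proper and has no critical points, so it is a covering. As $W$ is simply connected, the branch $g_h$ exists.

If $h_m\to h$ in $X$, the maps $g_{h_m}$ form a normal family. Any limit $g$ fixes $0$, takes values in $\overline\Sigma\subset\Omega$, and satisfies $f_h\circ g=\mathrm{id}$. Thus $g=g_h$ near $0$, and hence on $W$. This proves continuity.

Finally, $\mu(z)=z/(z+8)$ maps $W$ conformally onto the unit disc, with $\mu(0)=0$ and $\mu'(0)=1/8$. Since $g_h'(0)=1/10$, we can write $10^{n_k}g_h^{n_k}=8\,s\circ\mu$, with $s$ as in Koebe's theorems. On $\overline{D_{k+1}}$,
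$$
1-|\mu(z)|^2=\frac{16(\operatorname{Re}z+4)}{|z+8|^2}\asymp16^{-k},\qquad|\mu'(z)|=\frac8{|z+8|^2}\asymp16^{-k}.
$$
Koebe's two inequalities now give (2). ∎

## 4. The function $f$

For $h\in X$, define $R_k$ near $\overline{D_k}$ by
$$
R_k(b_k+w)=\frac{\varphi_k(w)}{10^{n_k}E(b_k+w)}.
$$
By (1), its only singularity in $\overline{D_k}$ is a pole of order at most $d_k$ at $b_k$. On the annulus $2\le|z-b_k|\le3$, estimates (1) and (2) give $|R_k|\lesssim256^k(\rho_k/2)^{d_k}$. As $K$ is large, $|R_k|\le2^{-k-2}$ on this annulus.

Let $P_k$ be the principal part of $R_k$ at $b_k$. For $z\notin D_k$,
$$
P_k(z)=\frac1{2\pi i}\int_{|\zeta-b_k|=2}\frac{R_k(\zeta)}{z-\zeta}\,d\zeta,\qquad\text{so}\qquad|P_k(z)|\le2^{-k-1}.
$$
Therefore
$$
Th=\sum_{k\ge K}\big(P_k-P_k(0)\big)
$$
is meromorphic in $\mathbb C$, vanishes at $0$, and satisfies $|Th|\le2^{1-K}\le\varepsilon$ outside $\bigcup D_k$. In particular, $h\mapsto Th|_\Omega$ maps $X$ into $X$. This map is continuous, because each term depends continuously on $h$ by Lemma 2 and the series converges uniformly on $X\times\Omega$.

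By the Schauder–Tychonoff theorem there is an $h\in X$ with $h=Th|_\Omega$. **Fix this $h$**, extend it to $\mathbb C$ by $h=Th$, and put
$$
f=E\cdot(1+h),\qquad g=g_h,\qquad\psi_k(w)=10^{n_k}f(b_k+w).
$$
The zeros of $E$ cancel the poles of $h$, so $f$ is entire. The points $b_k\pm2\pi i$ are zeros of $E$ at which $h$ is finite, so they are zeros of $f$. Since $f$ has infinitely many zeros and $f'(0)=10$, it is transcendental.

The function $h-R_k$ is holomorphic on $\overline{D_k}$. Its modulus is at most $2\varepsilon$ on $\partial D_k$, and hence on all of $\overline{D_k}$. Since $f-ER_k=E\cdot(1+h-R_k)$, estimate (1) gives the key two-sided bound
$$
|\psi_k(w)-\varphi_k(w)|\asymp\big(|w|/\rho_k\big)^{d_k}\qquad(|w|\le3).\tag{3}
$$

**Lemma 3.** *We have $|f(z)|\lesssim e^{2\max(\operatorname{Re}z,0)}$ and $f\in\mathcal B$.*

*Proof.* The bound holds outside $\bigcup D_k$ by Lemma 1(a), and then inside each $D_k$ by the maximum principle. So $M=\sup\{|f(z)|:\operatorname{Re}z\le4\}$ is finite.

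Suppose that $|f(z)|>M$. Then $\operatorname{Re}z>4$, so $D(z,1)$ meets no $D_k$, and $|h'(z)|\le\varepsilon$. By Lemma 1(a), $|f'(z)/f(z)|\ge\frac12-2\varepsilon$. Hence $|f'(z)|>M/4$.

Now continue a local inverse of $f$ along a segment in $\{|\zeta|>M\}$. Its derivative stays bounded by $4/M$. At a first point of obstruction it would therefore have a finite limit. This limit is not a critical point of $f$, so there is no obstruction. Thus on every disc in $\{|\zeta|>M\}$, every local inverse of $f$ extends to the whole disc. It follows that $S(f)\subset\{|\zeta|\le M\}$. ∎

## 5. The wandering domain

Consider the entire functions
$$
F_k(w)=f^{n_k+1}(b_k+w)-b_{k+1}.
$$

**Lemma 4.** *If $|w|\le1+2/k$, then $|F_k(w)-w|<2^{-k}$ and $\psi_k(w)=\varphi_k(F_k(w))$.*

*Proof.* We have $|w|/\rho_k\le1-\frac1{k+3}$, so (3) gives
$$
|\psi_k(w)-\varphi_k(w)|\lesssim\exp\big(-2^k/(k+3)\big).
$$
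By (2) and Koebe's one-quarter theorem, $\varphi_k(D(w,2^{-k}))$ contains a disc about $\varphi_k(w)$ of radius $\gtrsim512^{-k}$. As $K$ is large, $\psi_k(w)=\varphi_k(w')$ for some $w'\in D(w,2^{-k})$. This says that $f(b_k+w)=g^{n_k}(b_{k+1}+w')$. Applying $f^{n_k}$ gives $F_k(w)=w'$. ∎

Let $A_k=D(0,1-1/k)$ and $B_k=D(0,1+1/k)$. Since $2^{-k}<\frac1k-\frac1{k+1}$, Lemma 4 gives
$$
F_k(A_k)\subset A_{k+1},\qquad F_k(\partial B_k)\cap\overline{B_{k+1}}=\varnothing.\tag{4}
$$
By Lemma 4 and Cauchy's estimate, $|F_k'-1|\le k2^{-k}<1$ on the convex set $B_k$. Hence
$$
F_k\text{ is injective on }B_k.\tag{5}
$$

Let $w\in A_k$ and $z'=b_{k+1}+F_k(w)\in b_{k+1}+A_{k+1}$. By Lemma 4, the next $n_k+1$ points in the orbit of $b_k+w$ are $g^{n_k}(z'),\dots,g(z'),z'$. By induction, the whole forward orbit of $b_k+A_k$ stays in the half-plane $W$. By Montel's theorem, $b_k+A_k$ lies in a Fatou component $U_k$. By (4), $f^{n_k+1}(U_k)\subset U_{k+1}$.

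**Lemma 5.** *$U_k\subset b_k+B_k$ for every $k\ge K$.*

*Proof.* Fix $k$ and let $V=U_k-b_k$. Put $G_k=\mathrm{id}$ and $G_{j+1}=F_j\circ G_j$ for $j\ge k$. Then $b_j+G_j(V)\subset U_j$. The points $b_j\pm2\pi i$ lie in the Julia set, because $f$ maps them to the repelling fixed point $0$. So the functions $G_j$ omit the values $\pm2\pi i$ on $V$, and they form a normal family there.

On $A_k$ we have $|G_{j+1}-G_j|<2^{-j}$, by (4) and Lemma 4. By Vitali's theorem, $G_j$ converges locally uniformly on $V$ to a holomorphic function $G$. On $A_k$ we have $|G(w)-w|\le\varepsilon$, so $G$ is not constant.

*Step 1: $|G|<1$ on $V$.* Otherwise $|G|>1$ somewhere, since $G$ is open. Join $0$ to such a point by a path in $V$, and stop the path when $|G|$ first reaches a level slightly above $1$. This gives a path $\gamma$ from $0$ to a point $v$, with $|G(v)|>1$ and $|G|<2$ on $\gamma$.

For large $j$ we have $|G_{j+1}|<2$ on $\gamma$, so both sides of
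$$
\psi_j\circ G_j=\varphi_j\circ G_{j+1}
$$
are holomorphic in a connected neighbourhood of $\gamma$. This identity holds near $0$ by Lemma 4, so it holds at $v$. Write $w_j=G_j(v)$. For large $j$, estimates (3) and (2) give
$$
\big(|w_j|/\rho_j\big)^{d_j}\lesssim|\psi_j(w_j)-\varphi_j(w_j)|=|\varphi_j(w_{j+1})-\varphi_j(w_j)|\lesssim256^j.
$$
This is impossible, because $|w_j|/\rho_j\to|G(v)|>1$ and $d_j>2^j$.

*Step 2: $V\subset B_k$.* Otherwise there is a path $\gamma$ in $V$ from $0$ to a point of $\partial B_k$. Suppose that $G_j(\gamma)$ meets $\partial B_j$, as it does for $j=k$. By (4), the connected set $G_{j+1}(\gamma)$ contains a point outside $\overline{B_{j+1}}$ as well as the point $G_{j+1}(0)\in A_{j+1}$. So it meets $\partial B_{j+1}$. By induction, $\max_\gamma|G_j|>1$ for all $j\ge k$. Hence $\max_\gamma|G|\ge1$, contradicting Step 1. ∎

**Proof of the Theorem.** By Lemma 3, $f\in\mathcal B$ and $f$ satisfies the growth bound. Let $U=U_K$. Its orbit visits every $U_k$. By Lemma 5, these components lie in disjoint discs, so they are distinct. If two of the sets $f^n(U)$ lay in the same component, the orbit would visit only finitely many components. Thus $U$ is wandering.

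By Lemma 5 and (5), each map $f^{n_k+1}:U_k\to U_{k+1}$ is injective. Composing these maps shows that $f^N$ is injective on $U$ for arbitrarily large $N$, and hence for all $N$. Injectivity of $f^{n+1}$ on $U$ implies that $f$ is injective on $f^n(U)$.

Finally, $U$ is bounded. So $f^n(U)$ is a bounded domain in the Fatou set whose boundary lies in $f^n(\partial U)$, a subset of the Julia set. It is therefore a whole Fatou component. ∎

## 6. Complement: the postcritical set surrounds the domains

We have shown that $D(b_k,1-1/k)\subset U_k\subset D(b_k,1+1/k)$. After translation by $-b_k$, both the critical points and the postcritical set accumulate on the whole unit circle.

**Proposition 6.** *Let $|\zeta|=1$. For all large $k$ there is a critical point $b_k+w_k$ of $f$, such that $w_k\to\zeta$ and $F_k(w_k)\to\zeta$ as $k\to\infty$.*

*Proof.* Let $e_k=\psi_k-\varphi_k$. By (3), $e_k(w)=(w/\rho_k)^{d_k}\theta_k(w)$, where $\theta_k$ is holomorphic and $|\theta_k|\asymp1$ for $|w|\le3$. For large $k$ and $|w|<2$, Cauchy's estimate and (2) give
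$$
|we_k'(w)|\asymp d_k|e_k(w)|,\qquad 256^{-k}\lesssim|\varphi_k'(w)|\lesssim256^k.
$$
So $\chi_k(w)=-w^{2^k}\varphi_k'(w)/e_k'(w)$ extends to a zero-free holomorphic function on $D(0,2)$, with $|\chi_k|\asymp|\varphi_k'|\rho_k^{d_k}/d_k$. In particular, $|\chi_k|^{1/2^k}\to1$ uniformly.

Choose holomorphic $2^k$-th roots $\sigma_k$ of $\chi_k$ with $\sigma_k(0)\to\zeta$. Every limit function of $(\sigma_k)$ has constant modulus, so $\sigma_k\to\zeta$ locally uniformly. By Hurwitz's theorem there are points $w_k\to\zeta$ with $w_k=\sigma_k(w_k)$. Then $e_k'(w_k)=-\varphi_k'(w_k)$, which means that $f'(b_k+w_k)=0$.

It also follows that $|e_k(w_k)|\lesssim|\varphi_k'(w_k)|/d_k$. The one-quarter theorem, applied as in Lemma 4, gives $|F_k(w_k)-w_k|\lesssim1/d_k$. ∎
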